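\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{algorithm}{Algorithm}

\title{A Short Proof of Rosowski's Bound\\ for Commutative Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rosowski proved that over a commutative ring $n(lm+l+m-1)/2$ multiplications suffice to multiply an $l \times n$ matrix by an $n \times m$ matrix, with an extra $(l-1)/2$ if $n$ is odd and $m$ is even. For $3 \times 3$ matrices this is $21$. The original proof combines four constructions which together consist of eight identities. We obtain the same bound for all $n \geq 2$ and $l,m \geq 1$ from one construction consisting of three short identities. The other cases arise from it by repeating a step or by setting inputs to zero, and one count covers all parities of $n$ and $m$. No divisions are used.
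\end{abstract}

\section{Introduction}
In 1968, a year before Strassen's algorithm \cite{strassen} appeared, Winograd \cite{winograd} observed that commutativity saves about half of the multiplications in a matrix product. His tool was the identity
\begin{equation}\label{winograd_identity}
(x+\beta)(y+\alpha) - \beta\alpha = xy + \alpha x + \beta y,
\end{equation}
where $x,y$ come from the left matrix and $\alpha,\beta$ from the right one. In 1970 Waksman \cite{waksman} refined the method with the help of divisions by $2$. For an $l \times n$ matrix $A$ and an $n \times m$ matrix $B$ with even $n$ it then takes $n(lm+l+m-1)/2$ multiplications. In 2019 Rosowski \cite[Theorems 2 and 3]{rosowski} removed the divisions and, as his main result, treated odd $n \geq 3$ for $m \geq 3$. He reached the same number if $m$ is odd and $(n(lm+l+m-1)+l-1)/2$ if $m$ is even.\\

In this paper we give a simpler proof of these theorems. The proof in \cite{rosowski} uses two identities for even $n$. For $n=3$ it uses three identities for the first three columns of $AB$, one for the fourth column if $m$ is even, and two more, with eight products each, for every further pair of columns. We replace all of them by the three identities of Algorithm \ref{basic}, none of which has more than five products.

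The idea is to take the products which cancel the unwanted terms $xy$ in \eqref{winograd_identity} from a single column of $B$. For a row $[x~y~z]$ of $A$ we compute the first entry of the result with three products into which we insert $xy$, $xz$ and $yz$, each once with a plus sign and once with a minus sign. This costs no extra multiplication. Any two other columns have six entries, and we handle these with three instances of \eqref{winograd_identity}, one of them shared by both columns. The unwanted terms are cancelled by products of the first column. So the second and third columns play no special role, and the $3 \times 3$ algorithm already contains the general one.

\subsection{Related Work}
The closest work is \cite{rosowski}, which contains the only earlier proof of the general bound that we know. We take three things from it. The first is to work row by row and to reuse the products that depend only on $B$, which goes back to \cite{winograd}. The second is to split an odd $n$ into $3$ and an even number. The third is the insertion of $xy$ with both signs, which Rosowski uses for even $n$. For even $n$ our formulas reduce to his, up to signs.

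The nine products of Algorithm \ref{basic} also have the same shape as those of \cite[Algorithm 1]{rosowski}, but they are combined differently. There, the counterparts of our $p_1,p_2,p_3$ contain $xy$, $xz$ and $yz$ with minus signs only. Each of them mixes entries from all three columns of $B$ and serves one output, and further columns get formulas of their own. Here, $p_1,p_2,p_3$ depend on one column, compute its output by themselves, and are then available for all other columns. This change is what makes the additional constructions unnecessary. The recursive and approximate algorithms in \cite[Section 3]{rosowski} are a separate topic which we do not treat.

For $3 \times 3$ matrices the best commutative algorithm before \cite{rosowski} was Makarov's, with $22$ multiplications \cite{makarov}. Laderman's bilinear algorithm takes $23$ \cite{laderman}, and a recent computer-assisted proof by Tomar shows that this is optimal for bilinear algorithms with integer coefficients \cite{tomar}. Wood \cite{wood} searched for commutative algorithms with flip graphs. The search matched Rosowski's bound, applied to $AB$ or to its transpose, for all sizes up to $5 \times 5$ and found no improvement.

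\section{Matrix Multiplication over a Commutative Ring}
All matrices have their entries in a commutative ring $R$. We count multiplications in $R$. The only other operations we use are additions and subtractions, and these are free.

\subsection{Product of $l \times 3$ and $3 \times 3$ Matrices}
We begin with a single row $a$ and a matrix $B$ with columns $b$, $u$ and $v$:
\begin{equation}\label{input}
a = \begin{bmatrix} x & y & z \end{bmatrix}
\qquad\qquad
B = \begin{bmatrix}
b_1 & u_1 & v_1\\
b_2 & u_2 & v_2\\
b_3 & u_3 & v_3
\end{bmatrix}
\end{equation}
In the following algorithm each quantity is computed as written on the left. Its expansion is shown on the right.

\begin{algorithm}\label{basic}
Input: The row $a$ and the columns $b,u,v$ of \eqref{input}.\\
With $s := u_1 - v_1 - b_1$ and $t := v_3 - u_3 + b_3$ compute
\begin{alignat*}{2}
p_1 &:= x(b_1 - y - z) &\quad &= b_1x - xy - xz\\
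p_2 &:= y(b_2 + x - z) & &= b_2y + xy - yz\\
p_3 &:= z(b_3 + x + y) & &= b_3z + xz + yz\\[1ex]
q_1 &:= (x + u_2)(y + s) - u_2s & &= xy + sx + u_2y\\
q_2 &:= (x + u_3)(z + v_1) - u_3v_1 & &= xz + v_1x + u_3z\\
q_3 &:= (y + t)(z + v_2) - tv_2 & &= yz + v_2y + tz
\end{alignat*}
Output:
\begin{displaymath}
ab = p_1 + p_2 + p_3, \qquad au = p_1 + q_1 + q_2, \qquad av = q_2 + q_3 - p_3.
\end{displaymath}
\end{algorithm}

\begin{theorem}\label{three}
Algorithm \ref{basic} is correct. It multiplies $A \in R^{l \times 3}$ by $B \in R^{3 \times 3}$ with $6l+3$ multiplications, and hence two $3 \times 3$ matrices with $21$.
\end{theorem}
\begin{proof}
The terms $xy$, $xz$ and $yz$ cancel in each output, which leaves
\begin{align*}
p_1 + p_2 + p_3 &= b_1x + b_2y + b_3z = ab,\\
p_1 + q_1 + q_2 &= (b_1 + s + v_1)x + u_2y + u_3z = au,\\
q_2 + q_3 - p_3 &= v_1x + v_2y + (u_3 + t - b_3)z = av.
\end{align*}
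The products $u_2s$, $u_3v_1$ and $tv_2$ do not depend on $a$, so we compute them once. The other six are computed for each of the $l$ rows of $A$.
\end{proof}

\subsection{General Matrix Multiplication}
Since $p_1,p_2,p_3$ do not depend on $u$ and $v$, the same three products serve any number of further columns. The general bound therefore needs no new identity.

\begin{theorem}\label{general}
Let $n \geq 2$ and $l,m \geq 1$, and put $N = n(m-1)$. For $A \in R^{l \times n}$ and $B \in R^{n \times m}$ there is a division-free algorithm for $AB$ whose number of multiplications is
\begin{equation}\label{count}
l\bigl(n + \lceil N/2 \rceil\bigr) + \lfloor N/2 \rfloor .
\end{equation}
\end{theorem}
\begin{proof}
Cut $B$ into horizontal strips $B_i$ of height $2$, except for one strip of height $3$ if $n$ is odd. Cut $A$ into the matching vertical strips $A_i$, so that $AB = \sum_i A_iB_i$. We compute $aB_i$ for every row $a$ of $A_i$ by Algorithm \ref{basic}. If the height is $2$, we set $z=0$ and give $B_i$ a third row of zeros.

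Take the first column of the strip as $b$ and compute $p_1,p_2,p_3$, which yield $ab$. In height $2$ we have $p_3=0$. Over all strips this takes $n$ multiplications per row of $A$.

Divide the other columns of each strip into groups: pairs in height $3$, with at most one single column left over, and single columns in height $2$. A pair is used as $u,v$. A single column is used as $u$ with $v=0$. Then $q_3$ is not needed, and $q_2$ becomes $(x+u_3)z$, which is $0$ in height $2$. The table lists the multiplications for each kind of group. Those that do not depend on $a$ are done only once.
\begin{center}
\begin{tabular}{|l|c|l|c|c|}
\hline
group & entries of $B$ & to compute & per row of $A$ & once\\
\hline
pair, height $3$ & $6$ & $q_1$, $q_2$, $q_3$ & $3$ & $3$\\
\hline
single column, height $3$ & $3$ & $q_1$, $(x+u_3)z$ & $2$ & $1$\\
\hline
single column, height $2$ & $2$ & $q_1$ & $1$ & $1$\\
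\hline
\end{tabular}
\end{center}
So a group with $k$ entries takes $\lceil k/2 \rceil$ multiplications per row and $\lfloor k/2 \rfloor$ once. The groups partition the $N$ entries of $B$ outside its first column, and $k$ is odd for at most one group. Hence these numbers add up to $\lceil N/2 \rceil$ and $\lfloor N/2 \rfloor$, which proves \eqref{count}.
\end{proof}

Writing out \eqref{count} gives Theorems 2 and 3 of \cite{rosowski}. The assumption $m \geq 3$ made there for odd $n$ is not needed.

\begin{corollary}[Rosowski]\label{main}
Let $n \geq 2$ and $l,m \geq 1$. Over every commutative ring, and without divisions, an $l \times n$ matrix can be multiplied by an $n \times m$ matrix with
\begin{itemize}
\item $n(lm+l+m-1)/2$ multiplications if $n$ is even or $m$ is odd,
\item $(n(lm+l+m-1)+l-1)/2$ multiplications if $n$ is odd and $m$ is even.
\end{itemize}
\end{corollary}
\begin{proof}
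Without rounding, \eqref{count} equals $ln + (l+1)n(m-1)/2 = n(lm+l+m-1)/2$. In the first case $N$ is even and rounding changes nothing. In the second case $N$ is odd and rounding adds $l/2 - 1/2$.
\end{proof}

\section{Open Problem}
As Wood \cite{wood} points out, the bound may also be applied to $B^TA^T = (AB)^T$. The extra term in Corollary \ref{main} then remains only if $n$ is odd and both $l$ and $m$ are even, and it becomes $(\min\{l,m\}-1)/2$. In our proof it is caused by the one column that has no partner. We do not know whether it can always be lowered to $1/2$. The smallest case in question is the product of a $4 \times 3$ and a $3 \times 4$ matrix, where this would mean $35$ multiplications instead of $36$.

\end{document}
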